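# A short proof of the prescribed Hermitian–Yang–Mills tensor theorem for Higgs bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fan, Wang, Yang and Yau proved that if a Higgs bundle over a compact Hermitian manifold has one metric with positive Hermitian–Yang–Mills tensor, then every positive Hermitian tensor is the Hermitian–Yang–Mills tensor of a unique metric. We give a short proof. Its only geometric step is a comparison principle, which we read off from the curvature formula at one point. Applied with a constant close to 1, this principle gives both openness and closedness in the continuity method. The other tools are linear Schauder theory, interpolation of Hölder norms and the inverse function theorem.

## 1. Introduction

Let $(M,\omega)$ be a compact Hermitian manifold of dimension $n$. A *Higgs bundle* is a holomorphic vector bundle $E\to M$ together with a holomorphic $\operatorname{End}E$-valued $(1,0)$-form $\theta$. We do not assume $\theta\wedge\theta=0$.

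A Hermitian metric $h$ on $E$ has a Chern connection $\nabla^h$ and a Higgs connection $D^h=\nabla^h+\theta+\theta_h^\star$, where $\theta_h^\star$ is the $h$-adjoint of $\theta$. Let $R^{D^h}=h\big((D^h)^2\,\cdot\,,\cdot\big)$. The *Hermitian–Yang–Mills tensor* of $h$ is the Hermitian form
$$S(h)=\Lambda_\omega\big(\sqrt{-1}\,R^{D^h}\big).$$
Inequalities between Hermitian forms are pointwise, and "positive" means positive definite.

**Theorem** (Fan–Wang–Yang–Yau [FWYY, Theorem 1.1]). *Suppose that $S(h_0)>0$ for some smooth Hermitian metric $h_0$ on $E$. Then for every smooth positive Hermitian form $P$ on $E$ there is a unique smooth Hermitian metric $h$ with $S(h)=P$.*

### Previous proofs

Wang, Yang and Yau [WYY1] proved the case where $\omega$ is Kähler and $\theta=0$. The general case is proved in [FWYY] by the continuity method, using three separate geometric arguments:

1. A comparison principle. It is proved by testing the equation against $(hh_0^{-1})^m$, integrating by parts with Bochner–Kodaira identities, estimating the torsion, and letting $m\to\infty$.
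2. Injectivity of the linearized operator. It is proved by computing that operator and deriving a Bochner formula for it.
3. A Calabi-type $C^1$ estimate. It is proved by differentiating the equation and using the Bianchi identity with torsion, and it is followed by $W^{2,p}$ and Schauder estimates.

The same scheme is applied to the twisted equation $S(h)=\lambda h+P$ in [WYY2].

There are also parabolic proofs. Cao, Sun and Zhang [CSZ, Appendix] gave one over Kähler manifolds, including Higgs bundles. Xiong, Yang and Yau [XYY] gave one over Hermitian manifolds, written for $\theta=0$ with the Higgs extension noted in a remark. It uses a parabolic comparison principle, an evolution equation for $|S(h)-P|^2$, a $C^1$ estimate by blow-up, and parabolic regularity. These papers prove more than the Theorem, such as convergence of the flow and, in [XYY], solvability for quasi-positive $P$. We do not reprove those results.

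### What is new

The new contribution is the proof. We replace argument 1 by a few lines of linear algebra, and we show that arguments 2 and 3 are unnecessary.

The comparison principle says that, when $S(k)>0$,
$$S(h)\le c\,S(k)\quad\Longrightarrow\quad h\le c\,k .$$
The earlier elliptic proofs use it with $c=1$ for uniqueness, and with $c$ large for a $C^0$ bound. We use it with $c\to1$, in two ways.

* Along a line $h+tu$, it shows that the linearization of $S$ is injective. We never compute the linearization.
* Along a sequence, it shows that convergence of $S(h_j)$ to a positive form forces uniform *convergence* of $h_j$. The nonlinear terms in the Schauder estimate are then negligible, so no separate gradient estimate is needed.

There is no Bochner formula, torsion term, blow-up, $L^p$ theory or flow. The proof is the same whether or not $\omega$ is Kähler. It also gives a unique $C^{2,\alpha}$ solution for every positive $P\in C^{0,\alpha}$, whereas the Hölder statement in [FWYY, §5] assumes $P\in C^{m,\alpha}$ with $m\ge2$.

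The individual techniques have precedents. Maximum principles comparing two bundle metrics appear in [Le]. A pointwise argument at an extremal eigenvector, including the sign of the Higgs term, is used in [CSZ, §§3–4] to study an iteration. That uniform convergence of metrics with bounded mean curvature yields derivative bounds is an idea of Donaldson [Do]; see also Simpson [Si]. For scalar equations with quadratic gradient growth, combining a maximum principle for differences with interpolation is classical; see Amann and Crandall [AC]. We use no result from these papers.

## 2. The operator $S$

### A local formula

In a local holomorphic frame of $E$, write vectors as columns and a Hermitian form as a matrix $q$, with value $q[v]=v^*qv$. Here $*$ is the conjugate transpose. The Chern curvature of $h$ is $\bar\partial(h^{-1}\partial h)$, and $\theta_h^\star=h^{-1}\theta^*h$. Since $\bar\partial\theta$ and its adjoint vanish, the $(1,1)$-part of $(D^h)^2$ is
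$$\bar\partial(h^{-1}\partial h)+\theta\wedge\theta_h^\star+\theta_h^\star\wedge\theta .$$

Let $e_1,\dots,e_n$ be a local unitary frame of $T^{1,0}M$, so that $\Lambda_\omega(\sqrt{-1}\,\eta)=\sum_p\eta(e_p,\bar e_p)$. Put $\theta_p=\theta(e_p)$, $\partial_ph=e_p(h)$ and $\Delta=\Lambda_\omega\sqrt{-1}\,\partial\bar\partial$, with derivatives acting on matrix entries. Contracting the expression above and multiplying on the left by $h$ gives
$$S(h)=-\Delta h+\sum_p(\partial_ph)^*h^{-1}(\partial_ph)+\sum_p(\theta_p^*h)^*h^{-1}(\theta_p^*h)-\sum_p\theta_p^*h\,\theta_p. \tag{1}$$
In particular, $S(\mu h)=\mu S(h)$ for constants $\mu>0$.

### Function spaces

Let $V$ be the real vector bundle of Hermitian forms on $E$, and let $V^+\subset V$ be the open subset of positive forms. For an integer $m\ge0$ and $0\le\beta<1$, let $C^{m+\beta}$ denote the space of $C^{m,\beta}$ sections of $V$ (of $C^m$ sections if $\beta=0$). Write $\|\cdot\|_s$ for the norm of $C^s$, and $C^s_+\subset C^s$ for the open convex cone of positive sections. Fix $\alpha\in(0,1)$ and put
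$$b=2+\alpha .$$

Fix a smooth fibre metric on $V$ and a compatible connection $\nabla$. Let $L=\nabla^*\nabla+1$, where the Riemannian metric of $M$ is scaled by a constant so that $L$ and $-\Delta$ have the same second-order part. By (1),
$$S(h)=Lh+Q(h),\qquad Q(h)=A_0(h)+A_1(h)\,\nabla h+A_2(h)(\nabla h,\nabla h), \tag{2}$$
where $A_0,A_1,A_2$ are smooth tensor-valued functions on $V^+$.

Locally, $Q(h)$ is a polynomial with smooth coefficients in the entries of $h$, of $h^{-1}$, and of the first derivatives of $h$. Multiplication and inversion are smooth operations in a Banach algebra. Hence $Q:C_+^{m+1+\alpha}\to C^{m+\alpha}$ is smooth for every $m\ge0$, and so is $S:C^b_+\to C^\alpha$.

We use two standard linear facts.

**(A) Schauder theory.** *For every integer $m\ge0$, the map $L:C^{m+2+\alpha}\to C^{m+\alpha}$ is an isomorphism of Banach spaces.*

This holds because $L$ is elliptic, self-adjoint and injective; see [Jo, §§1.4–1.5].

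**(B) Interpolation.** *For $0<s<b$ there is a constant $C$ such that*
$$\|u\|_s\le C\,\|u\|_0^{1-s/b}\,\|u\|_b^{s/b}\qquad\text{for all }u\in C^b.$$

See [Hö, Appendix A]. The Euclidean statement passes to $M$ by a partition of unity.

## 3. The proof

**Lemma 1 (comparison).** *Let $h,k$ be $C^2$ metrics and let $c>0$. If $S(k)>0$ and $S(h)\le c\,S(k)$, then $h\le c\,k$.*

*Proof.* Let $\mu>0$ be the least constant with $h\le\mu k$ on $M$, and put $\ell=\mu k$. By compactness there are $x\in M$ and $0\ne v\in E_x$ with $h[v]=\ell[v]$.

Choose a holomorphic frame near $x$ in which $\partial\ell(x)=0$. (In coordinates $z$ centred at $x$, multiply any holomorphic frame by $I-\sum_\nu z^\nu(\ell^{-1}\partial_{z^\nu}\ell)(x)$.) Regard $v$ as a constant column. Since $\ell-h\ge0$, we have $hv=\ell v$ and $h^{-1}\ge\ell^{-1}$ at $x$.

Evaluate the four terms of (1) on $v$ at $x$. Each is at least as large for $h$ as for $\ell$:

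* The function $v^*(\ell-h)v$ has a minimum at $x$, so $-v^*(\Delta h)v\ge-v^*(\Delta\ell)v$.
* The second term is nonnegative for $h$ and zero for $\ell$.
* With $w_p=\theta_p^*hv=\theta_p^*\ell v$, we have $w_p^*h^{-1}w_p\ge w_p^*\ell^{-1}w_p$.
* Since $h\le\ell$, we have $-h[\theta_pv]\ge-\ell[\theta_pv]$.

Therefore
$$c\,S(k)[v]\ \ge\ S(h)[v]\ \ge\ S(\ell)[v]\ =\ \mu\,S(k)[v].$$
As $S(k)[v]>0$, we get $\mu\le c$. ∎

**Lemma 2 (openness).** *If $h\in C^b_+$ and $S(h)>0$, then $S(C^b_+)$ contains a neighbourhood of $S(h)$ in $C^\alpha$.*

*Proof.* Suppose that $u\in C^b$ and $dS_h(u)=0$. Then $\|S(h+tu)-S(h)\|_0=o(|t|)$ as $t\to0$. Since $S(h)>0$ and $M$ is compact,
$$S(h+tu)\le(1+\varepsilon(t))\,S(h)\qquad\text{with }0\le\varepsilon(t)=o(|t|).$$
Lemma 1 gives $tu\le\varepsilon(t)h$. Divide by $|t|$ and let $t\to0$ from each side. This gives $\pm u\le0$, so $u=0$. Thus $dS_h$ is injective.

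By (2), $dS_h=L+dQ_h$. The operator $L:C^b\to C^\alpha$ is invertible. The operator $dQ_h$ is compact, because it factors through the compact inclusion $C^b\subset C^{1+\alpha}$. By the Fredholm alternative $dS_h$ is invertible, and the inverse function theorem applies. ∎

**Lemma 3 (closedness).** *If $h_j\in C^b_+$ and $S(h_j)\to P$ in $C^\alpha$ with $P>0$, then $P\in S(C^b_+)$.*

*Proof.* *Step 1: the sequence $(h_j)$ is uniformly Cauchy.* Given $\varepsilon>0$, we have $0<S(h_i)\le(1+\varepsilon)S(h_j)$ for all large $i,j$. By Lemma 1,
$$h_i\le(1+\varepsilon)\,h_j\qquad\text{for all large }i,j. \tag{3}$$
Taking $\varepsilon=1$ and discarding finitely many terms, we may assume $\frac12h_1\le h_j\le2h_1$ for all $j$. So all the $h_j$ take values in one compact set $K\subset V^+$. Now (3) gives $\pm(h_i-h_j)\le2\varepsilon h_1$ for large $i,j$, so $(h_j)$ is Cauchy in $C^0$.

*Step 2: the norms $N_j=\|h_j\|_b$ are bounded.* Suppose not, and pass to a subsequence with $N_j\to\infty$. Below, $C$ denotes constants independent of $i$ and $j$. For $0<s<b$, applying (B) to $h_j-h_i$ gives
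$$\|h_j\|_s\le\|h_i\|_s+C\,\|h_j-h_i\|_0^{1-s/b}\,(N_j+N_i)^{s/b}.$$
Divide by $N_j^{s/b}$, take the upper limit as $j\to\infty$, and then let $i\to\infty$. By Step 1,
$$\|h_j\|_s=o\big(N_j^{s/b}\big)\qquad(0<s<b). \tag{4}$$

Each coefficient $A_\nu$ in (2) is bounded and Lipschitz on $K$, and $\|h_j\|_0$ is bounded away from $0$. Hence $\|A_\nu(h_j)\|_0\le C$ and $\|A_\nu(h_j)\|_\alpha\le C\|h_j\|_\alpha$. The product rule $\|fg\|_\alpha\le C(\|f\|_\alpha\|g\|_0+\|f\|_0\|g\|_\alpha)$ then gives
$$\|Q(h_j)\|_\alpha\le C\Big(\|h_j\|_\alpha\,\|h_j\|_1^2+\|h_j\|_1\,\|h_j\|_{1+\alpha}\Big).$$
The right side covers the $A_0$ and $A_1$ terms as well, because $\|h_j\|_1$ is bounded away from $0$.

In each product the orders add up to $b$:
$$\alpha+1+1=1+(1+\alpha)=b.$$
So (4) gives $\|Q(h_j)\|_\alpha=o(N_j)$. By (A) and (2),
$$N_j\le C\|Lh_j\|_\alpha\le C\|S(h_j)\|_\alpha+C\|Q(h_j)\|_\alpha\le C+o(N_j).$$
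This contradicts $N_j\to\infty$.

*Step 3: the limit.* By Step 2 and the Arzelà–Ascoli theorem, a subsequence of $(h_j)$ converges in $C^2$ to some $h\in C^b$. It takes values in $K$, so it is a metric, and $S(h)=P$ by (1). ∎

**Proof of the Theorem.** If $S(h)=S(k)>0$, then Lemma 1 with $c=1$ gives $h\le k\le h$. This proves uniqueness, even among $C^2$ metrics.

The set $S(C^b_+)\cap C^\alpha_+$ contains $S(h_0)$. By Lemmas 2 and 3 it is open and closed in the convex set $C^\alpha_+$, so it equals $C^\alpha_+$. Hence every $P\in C^\alpha_+$ is $S(h)$ for some $h\in C^{2+\alpha}_+$.

Finally, let $P$ be smooth. If $h\in C^{m+2+\alpha}$, then $Lh=P-Q(h)\in C^{m+1+\alpha}$, and so $h\in C^{m+3+\alpha}$ by (A). By induction, $h$ is smooth. ∎

## 4. Remarks

**1. Why uniform convergence matters.** A $C^0$ bound alone would give (4) with $O$ in place of $o$, and Step 2 would fail. For general systems with quadratic gradient terms this failure is real. For example, the maps $u_j(x)=e^{\sqrt{-1}\,jx}$ on the circle are uniformly bounded and solve $-u''=|u'|^2u$, but their derivatives are unbounded. A proof that retains only a $C^0$ bound must therefore use the geometry again to bound the gradient. Retaining (3) avoids this.

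**2. The twisted equation.** Let $\lambda$ be a smooth real function on $M$. The proof applies unchanged to $S_\lambda(h)=S(h)-\lambda h$. Indeed, $S_\lambda$ is homogeneous of degree one and has the form (2). In Lemma 1 the extra term has the same value for $h$ and $\ell$, since $h[v]=\ell[v]$.

Thus, if $S(h_0)>\lambda h_0$ for one smooth metric $h_0$, then $S(h)=\lambda h+P$ has a unique smooth solution for every smooth $P>0$. For constant $\lambda$ and $\theta=0$ this is [WYY2, Theorem 1.2].
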